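\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\eps{\varepsilon}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\IP{{\rm IP}}
\def\IND{{\rm IND}}
\def\disc{{\rm disc}}

\title{Amortized Quantum Communication with Errors and\\
the Information Complexity of Inner Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties with shared entanglement evaluate many instances of a Boolean
function $f$, and each answer may be wrong with probability $\eps$. We study
the number $R(\eps,f)$ of qubits per instance that they must exchange. This is
the operational form of quantum information complexity. For the inner product
of $n$-bit vectors the value was known for $\eps=0$, but only up to a constant
factor for small positive $\eps$.

We prove a lower bound in terms of the discrepancy of $f$ and an upper bound
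in terms of $R(0,f)$. Both hold for every function and for any number of
rounds, and they depend on $\eps$ through the same factor. In particular, for
inner product,
\[
  R(\eps,\IP_n)=\Big(1-2\sqrt{\eps(1-\eps)}\Big)\,\frac n2+O(1)
  \qquad\mbox{uniformly in }\ \eps\in(0,\tfrac12).
\]
The same formula holds for almost all functions of $n+n$ bits. Below this rate
the probability of making few errors decays exponentially with the number of
instances, and we find the exact exponent as $n\to\infty$. The lower bounds
follow from the three circles theorem applied to an average of products of
Blaschke factors.
\end{abstract}

\section{Introduction}\label{s1}

In many computations the data is split between two parties, and the main cost
is the communication between them. Often the same function has to be evaluated
for a large number $d$ of inputs. Then one is interested in the cost per
instance as $d$ grows, which is called the amortized cost. As a function of
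the permitted error, it is the analog for interactive computation of the rate
distortion function of a source. It equals the information complexity of the
function. This was proved in~\cite{BR} for classical protocols and
in~\cite{Tou} for quantum protocols.

More precisely, Alice holds $x_1,\dots,x_d$, Bob holds $y_1,\dots,y_d$, and
Bob has to find the values $f(x_i,y_i)$. They share entanglement and exchange
qubits in any number of rounds. We consider
\begin{itemize}
\item \emph{exact} computation, where all answers are correct; its amortized
cost is denoted by $R(0,f)$,
\item computation \emph{with error $\eps$}, where each answer is wrong with
probability at most $\eps$; its amortized cost is denoted by $R(\eps,f)$,
\item \emph{threshold} computation, where the cost is prescribed and we
maximize the probability that at most $\eps d$ answers are wrong.
\end{itemize}

The basic example is the inner product $\IP_n$ of two $n$-bit vectors modulo
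two. The cost of a single instance is well understood. It is $n/2+O(1)$ qubits
for every fixed $\eps<\frac12$, see~\cite{CDNT,vDH,NS}. Less is known about
many instances. Lauri\`ere and Touchette~\cite{LT} proved that the quantum
information complexity of $\IP_n$ at \emph{zero} error is exactly $n/2$ qubits,
and that it is $(1-o(1))\,n/2$ for a random function. For a sufficiently small
positive error, Braverman, Garg, Ko, Mao and Touchette~\cite{BGKMT} bounded
the quantum information complexity from below by a constant multiple of the
generalized discrepancy bound. Their proof rests on the threshold direct product
theorem of Sherstov~\cite{She}; see also~\cite{LSS,JK} for related product
theorems. These results do not determine the leading constant. To our
knowledge, it has not been found for inner product for any fixed
$\eps\in(0,\frac12)$.

One way to profit from errors is to solve a fraction $1-2\eps$ of the
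instances and to guess the other answers. This costs $(1-2\eps)\,n/2$ qubits
per instance, and one might expect it to be optimal. We shall see that it is
not optimal for any $\eps\in(0,\frac12)$ when $n$ is large, and we find the
optimal dependence on $\eps$. The precise definitions are in Section~\ref{s2}.

In Section~\ref{s3} we study random signs whose products over large sets have
small expectations. We bound the mean and the tail of the number of negative
signs. No quantum theory is used there.

In Section~\ref{s4} we turn to communication protocols. Our main results for
arbitrary functions are Theorems~\ref{t:low}, \ref{t:up} and~\ref{t:exp}. The
first two imply that
\[
  \Big(1-2\sqrt{\eps(1-\eps)}\Big)\log_2\frac1{\disc(f)}-6
  \ \le\ R(\eps,f)\ \le\
  \Big(1-2\sqrt{\eps(1-\eps)}\Big)R(0,f)+\frac12,
\]
where $\disc(f)$ is the discrepancy of $f$ with respect to any input
distribution. The upper bound adapts the oracle interrogation of
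van Dam~\cite{vD}. The main point is that no protocol can improve on its factor.

In Section~\ref{s5} we apply these bounds to specific functions. Write
$\eps^*=\frac12-\sqrt{\eps(1-\eps)}$ and let $h$ be the binary entropy. We
obtain the following.
\begin{itemize}
\item For all $n$ and all $\eps\in(0,\frac12)$,
\[
  \big|R(\eps,\IP_n)-\eps^*n\big|\le h(\eps^*)+2^{2-n}.
\]
\item For almost all functions of $n+n$ bits, $R(\eps,f)=\eps^*n+O(1)$. For the
index function, $R(\eps,\IND_n)=\eps^*\log_2n+O(1)$.
\item With $qn$ qubits per instance of $\IP_n$, where $q<\frac12$, the fraction
of errors has a sharp threshold, which tends to $q^*$ as $n\to\infty$. Below the
threshold the optimal exponent of the success probability tends to an explicit
function $E(q,\eps)$. For instance, $E(q,0)=1-h(q)$.
\end{itemize}
In Section~\ref{s6} we compare these results with those for a single instance,
for classical protocols and for query algorithms, and say what remains open.

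\section{Problem setting}\label{s2}

This section fixes the model and the quantities that we estimate. We write
$\log$ for the logarithm to base two and $h(t)=-t\log t-(1-t)\log(1-t)$. For
$t\in[0,\frac12]$ let
\[
  t^*:=\tfrac12-\sqrt{t(1-t)}.
\]
Since $t^*(1-t^*)=(\frac12-t)^2$, the map $t\mapsto t^*$ is a decreasing
involution of $[0,\frac12]$.

Let $X$ and $Y$ be finite sets and let $f:X\times Y\to\{-1,1\}$. Alice receives
$x\in X^d$ and Bob receives $y\in Y^d$. A \emph{protocol} starts from a pure
state $\varphi$ of finitely many finite dimensional registers, which are
divided between the parties. The state includes all work space and does not
depend on the inputs. Then a fixed sequence of steps is performed. In each step
one party
\begin{itemize}
\item applies to its registers a unitary operator, which may depend on its
input, or
\item hands one register to the other party. If the register has dimension $m$
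then this costs $\log m$ qubits.
\end{itemize}
The cost $Q$ of the protocol is the total cost of its steps. At the end Bob
measures commuting observables $O_1(y),\dots,O_d(y)$ with eigenvalues $\pm1$.
The outcomes $a_1,\dots,a_d$ are his answers. As usual, intermediate
measurements and shared randomness can be simulated in this model at no cost.
By superdense coding~\cite{BW}, one of $M$ classical messages can be sent at
cost $\log\lceil\sqrt M\,\rceil$. Hence, if Alice also needs the answers, the
cost per instance grows by at most $\frac12+o(1)$.

We record the errors by
\[
  z_i:=f(x_i,y_i),\qquad \sigma_i:=a_iz_i,\qquad N:=\#\{i:\ \sigma_i=-1\}.
\]
For a vector $v$ and a set $S\subseteq\{1,\dots,d\}$ we write
$v_S=\prod_{i\in S}v_i$.

Let $c(\eps,d)$ be the infimum of the costs of protocols for which
$\PP(\sigma_i=-1)\le\eps$ for all $i$ and all inputs. For a probability
distribution $\mu$ on $X\times Y$, define $c(\eps,d,\mu)$ in the same way, but
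with the pairs $(x_i,y_i)$ drawn independently from $\mu$. Both quantities are
subadditive in $d$, so the \emph{amortized costs}
\[
  R(\eps,f):=\lim_{d\to\infty}\frac{c(\eps,d)}d,\qquad
  R(\eps,f,\mu):=\lim_{d\to\infty}\frac{c(\eps,d,\mu)}d
\]
exist. Clearly, $R(\eps,f,\mu)\le R(\eps,f)$.

For $\eps>0$, the number $R(\eps,f,\mu)$ is the quantum information complexity
of $f$ with respect to $\mu$ and error $\eps$, see~\cite{Tou}. Here information
is measured in qubits, that is, a message is charged one half of the relevant
conditional mutual information. The factor one half is omitted in~\cite{LT}, so
the values there are twice as large. Our proofs do not use this equivalence.

For threshold computation, let $P(t,\eps,d)$ be the supremum of
$\PP(N\le\eps d)$ over protocols of cost at most $td$, again for independent
inputs drawn from $\mu$. This quantity is positive and supermultiplicative in
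$d$. Therefore the \emph{success exponent}
\[
  s(t,\eps,f,\mu):=-\lim_{d\to\infty}\frac1d\,\log P(t,\eps,d)
\]
exists.

Finally, we recall that the discrepancy of $f$ is
\[
  \disc_\mu(f):=\max_{A\subseteq X,\ B\subseteq Y}\
  \Big|\sum_{x\in A,\ y\in B}\mu(x,y)f(x,y)\Big|.
\]
We work with its spectral version. Let $\delta(f,\mu)$ be the infimum of the
spectral norms $\|K\|$ over all real factorizations
\begin{equation}\label{fact}
  \mu(x,y)f(x,y)=\xi(x)\,K(x,y)\,\eta(y)
  \qquad\mbox{with}\qquad \|\xi\|_2=\|\eta\|_2=1.
\end{equation}
The factorization form of Grothendieck's inequality, see~\cite{Pis}, says that
$\delta(f,\mu)$ is at most $K_G<2$ times the norm of the matrix $\mu f$ as an
operator from $\ell_\infty$ to $\ell_1$. That norm is at most $4\,\disc_\mu(f)$.
Hence
\begin{equation}\label{groth}
  \delta(f,\mu)\le8\,\disc_\mu(f).
\end{equation}

\section{General Bounds}\label{s3}

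In this section $\sigma$ is an arbitrary random vector in $\{-1,1\}^d$, and $N$
is the number of its negative coordinates. We assume only that, for some
$Q\ge0$ and $\delta\in(0,1)$,
\begin{equation}\label{hyp}
  |\EE\,\sigma_S|\le2^Q\,\delta^{|S|}
  \qquad\mbox{for all}\ \ \ S\subseteq\{1,\dots,d\}.
\end{equation}
A hypothesis of this form appears in the inequality of Unger~\cite{Ung}. His
tail bound contains the factor $2^Q$ and becomes void when $Q$ exceeds $d$. We
need the case where $Q$ is of order $d\log\delta^{-1}$. Then~\eqref{hyp} says
nothing about sets of size up to a fixed fraction of $d$.

Let
\[
  \kappa_\delta:=\log\frac{1+\delta^2}{1-\delta^2}.
\]
By convexity in $\delta^2$, we have $\kappa_\delta\le4\delta^2$ if
$\delta^2\le\frac12$. All our lower bounds come from the following lemma.

\begin{lemma}\label{l:circ}
Assume~\eqref{hyp} and let $\tau\in(\delta,1)$. Put
\[
  \Phi(w):=\EE\,\prod_{i=1}^d\frac{1+\tau\sigma_i/w}{1+\tau\sigma_iw}
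  \qquad\mbox{and}\qquad
  D:=\frac{Q+\kappa_\delta\,d}{\log(\tau/\delta)}.
\]
Then $|\Phi(r)|\le r^{-D}$ for all $r\in[\delta/\tau,1]$.
\end{lemma}

{\bf Proof.} The function $\Phi$ is analytic for $0<|w|<1/\tau$. If $|w|=1$
then $1/w=\overline w$, so each factor has modulus one and $|\Phi(w)|\le1$.

Now let $|w|=\rho:=\delta/\tau$. Since $\sigma_i^2=1$, we have
\[
  \frac{1+\tau\sigma_i/w}{1+\tau\sigma_iw}=A+B\sigma_i
  \qquad\mbox{with}\qquad
  A=\frac{1-\tau^2}{1-\tau^2w^2},\quad B=\frac{\tau(w^{-1}-w)}{1-\tau^2w^2}.
\]
Here $|1-\tau^2w^2|\ge1-\delta^2$, and therefore
\[
  |A|\le\frac{1-\tau^2}{1-\delta^2},\qquad
  \delta\,|B|\le\frac{\tau^2+\delta^2}{1-\delta^2}.
\]
Expanding the product and using~\eqref{hyp}, we obtain
\[
  |\Phi(w)|\le\sum_S|A|^{d-|S|}\,|B|^{|S|}\,|\EE\,\sigma_S|
  \le2^Q\big(|A|+\delta|B|\big)^d\le2^{Q+\kappa_\delta d}=\rho^{-D}.
\]
Thus $|\Phi(w)|\le|w|^{-D}$ on both boundary circles of the annulus
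$\rho\le|w|\le1$. By Hadamard's three circles theorem, the same holds in the
whole annulus. \hfill$\Box$
\bigskip

The use of a unimodular rational function is in the spirit of the Bernstein
inequalities for rational functions in~\cite{BE}. Maximum principle arguments
for polynomials with a zero of high order appear in~\cite{BEK}.

For $q\in(0,\frac12)$ define
\[
  \tau_q:=\sqrt{\frac q{1-q}},\qquad
  \ell_\delta(q):=2q\log\frac{\tau_q}\delta-\kappa_\delta
  =2q\log\frac1\delta-q\log\frac{1-q}q-\kappa_\delta.
\]
In particular,
\begin{equation}\label{ell}
  \ell_\delta(q)\ge2q\log\delta^{-1}-h(q)-\kappa_\delta.
\end{equation}
We first use Lemma~\ref{l:circ} for $r$ close to one.

\begin{thm}\label{t:mean}
Assume~\eqref{hyp}. If $\EE N\le\eps d$ for some $\eps\in(0,\frac12)$ then
\[
  Q\ge d\,\ell_\delta(\eps^*).
\]
\end{thm}

{\bf Proof.} Let $q=\eps^*$ and $\tau=\tau_q$. If $\tau\le\delta$ then
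$\ell_\delta(q)<0$ and there is nothing to prove. Otherwise
Lemma~\ref{l:circ} applies. We have $\Phi(1)=1$ and $\Phi(r)\le r^{-D}$ for $r$
slightly smaller than one. Hence $-\Phi'(1)\le D$.

To compute the derivative, put $\theta=(1-\tau)/(1+\tau)\in(0,1)$ and
$\bar\eps=\EE N/d$. Then
\[
  -\Phi'(1)=\sum_{i=1}^d\EE\,\frac{2\tau\sigma_i}{1+\tau\sigma_i}
  =d\,\big[1-(1-\bar\eps)\,\theta-\bar\eps/\theta\big]
  \ge d\,\big[1-(1-\eps)\,\theta-\eps/\theta\big].
\]
Since $q^*=\eps$, we have $(\sqrt{1-q}-\sqrt q)^2=2\eps$ and
$(\sqrt{1-q}+\sqrt q)^2=2(1-\eps)$. This means that
$\theta=\sqrt{\eps/(1-\eps)}$, and the last bracket equals
$1-2\sqrt{\eps(1-\eps)}=2q$. Thus $D\ge2qd$, which is the assertion.
\hfill$\Box$
\bigskip

A special case shows what this theorem expresses. Suppose that the density of
$\sigma$ is a polynomial of degree $k\le d$, that is, $\EE\,\sigma_S=0$ for
$|S|>k$. Then~\eqref{hyp} holds for every $\delta$ with
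$Q=k\log\delta^{-1}$. Letting $\delta\to0$, we get
\[
  \EE\,(\sigma_1+\dots+\sigma_d)\le\sqrt{k(2d-k)}.
\]
For densities that are sums of squares of polynomials of degree $k/2$, bounds of
this kind follow from the extremal properties of Krawtchouk polynomials,
see~\cite{KS} and the references there. We know of no such representation for
the errors of a communication protocol, and Lemma~\ref{l:circ} does not need one.

We now estimate the tail of $N$. Let $q\in(0,\frac12)$ and $\eps\in[0,q^*)$.
The equation
\[
  (1-q)\,u^2-(1-2\eps)\,u+q=0
\]
has two distinct positive roots $b<a$, since $1-2\eps>2\sqrt{q(1-q)}$. They
satisfy
\begin{equation}\label{vieta}
  ab=\frac q{1-q},\qquad (1+a)(1+b)=\frac{2(1-\eps)}{1-q},\qquad
  (1-a)(1-b)=\frac{2\eps}{1-q}.
\end{equation}
Hence $0<b<a\le1$, with $a=1$ only for $\eps=0$. Define
\[
  G(u):=(1-\eps)\log(1+u)+\eps\log(1-u)-q\log u,\qquad
  E(q,\eps):=G(a)-G(b).
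\]
For $\eps=0$ the second term of $G$ is omitted. Differentiation gives
\begin{equation}\label{der}
  (\ln2)\,u\,G'(u)=\frac{(1-\eps)u}{1+u}-\frac{\eps u}{1-u}-q
  =\frac{(1-q)(a-u)(u-b)}{1-u^2},
\end{equation}
so that $E(q,\eps)>0$. From~\eqref{vieta} we find
$G(a)+G(b)=1-h(\eps)+h(q)$. Therefore
\begin{equation}\label{Eform}
  E(q,\eps)=1-h(\eps)+h(q)-2\,G(b).
\end{equation}
This shows that $E$ is continuous on its domain and that $E(q,0)=1-h(q)$.

\begin{thm}\label{t:tail}
Assume~\eqref{hyp}. Let $q\in[\delta,\frac12)$ and $\eps\in[0,q^*)$. If
$Q\le d\,\ell_\delta(q)$ then
\[
  \PP(N\le\eps d)\le2^{-d\,E(q,\eps)}.
\]
\end{thm}

{\bf Proof.} Take $\tau=\tau_q=\sqrt{ab}$ and $r=\sqrt{b/a}$. Then $\tau/r=a$
and $\tau r=b$. Since $\tau^2>q\ge\delta$, we have $\tau>\delta$ and
$1>r=\tau/a\ge\tau\ge\delta/\tau$. The assumption on $Q$ means that $D\le2qd$.
Lemma~\ref{l:circ} yields
\[
  \EE\,\Big(\frac{1+a}{1+b}\Big)^{d-N}\Big(\frac{1-a}{1-b}\Big)^{N}
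  =\Phi(r)\le r^{-2qd}=\Big(\frac ab\Big)^{qd},
\]
where $0^0=1$. The expression under the expectation is non-negative and
non-increasing in $N$. By Markov's inequality,
\[
  \PP(N\le\eps d)\le\Big(\frac ab\Big)^{qd}
  \Big(\frac{1+b}{1+a}\Big)^{(1-\eps)d}\Big(\frac{1-b}{1-a}\Big)^{\eps d}
  =2^{-d\,(G(a)-G(b))},
\]
where the last factor is omitted for $\eps=0$. \hfill$\Box$

\section{Communication Problems with Many Instances}\label{s4}

We return to the setting of Section~\ref{s2}, with an arbitrary function $f$
and an arbitrary distribution $\mu$.

\subsection{Lower Bound}

We have to check that the errors of a protocol satisfy~\eqref{hyp}. This
combines the factorization bound of Linial and Shraibman~\cite{LS} with the
multiplicativity of discrepancy from~\cite{LSS}. We include the proof because
the constant in front of $Q$ matters.

\begin{lemma}\label{l:xor}
For a protocol of cost $Q$ with independent inputs drawn from $\mu$,
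\[
  |\EE\,\sigma_S|\le2^Q\,\delta(f,\mu)^{|S|}
  \qquad\mbox{for all}\ \ \ S\subseteq\{1,\dots,d\}.
\]
\end{lemma}

{\bf Proof.} Handing over a register of dimension $m$ is the map
$\sum_{j=1}^mT_j\otimes T_j'$. Here $T_j=I\otimes\langle j|$ removes the
register from the sender and $T_j'=I\otimes|j\rangle$ adds it to the receiver.
We have
\[
  \sum_jT_j^*T_j=I,\qquad\sum_jT_jT_j^*=mI,\qquad
  \sum_jT_j'^*T_j'=mI,\qquad\sum_jT_j'T_j'^*=I.
\]
Multiplying out all steps, we write the final state as
\[
  \psi_{x,y}=\sum_k\big(A_k(x)\otimes B_k(y)\big)\,\varphi,
\]
where $k$ lists one index $j$ for each message. Let $m_A$ and $m_B$ be the
products of the dimensions of the registers sent by Alice and by Bob, so that
$m_Am_B=2^Q$. Summing over the indices one at a time gives
\[
  \sum_kA_k^*A_k=m_BI,\quad\sum_kA_kA_k^*=m_AI,\quad
  \sum_kB_k^*B_k=m_AI,\quad\sum_kB_kB_k^*=m_BI.
\]

Let $C=\prod_{i\in S}O_i(y)$, which is unitary. The expectation of $a_S$ for
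fixed inputs is
\[
  \big\langle\psi_{x,y},(I\otimes C)\psi_{x,y}\big\rangle
  =\sum_{k,l}\big\langle(A_k^*A_l\otimes I)\varphi,\
  (I\otimes B_l^*CB_k)\varphi\big\rangle=\langle U(x),V(y)\rangle.
\]
Here $U(x)$ and $V(y)$ are the direct sums over $(k,l)$ of the first and the
second vectors. The four identities above show that
\[
  \|U(x)\|^2=\|V(y)\|^2=m_Am_B=2^Q.
\]

Take a factorization~\eqref{fact} and fix the inputs of all instances outside
$S$. The conditional expectation of $\sigma_S=z_Sa_S$ is
\[
  \sum_{(x_i,y_i)_{i\in S}}\ \prod_{i\in S}K(x_i,y_i)\
  \Big\langle U(x)\prod_{i\in S}\xi(x_i),\ V(y)\prod_{i\in S}\eta(y_i)\Big\rangle.
\]
This is the bilinear form of $K^{\otimes|S|}\otimes I$ evaluated at two vectors
of norm $2^{Q/2}$. Its modulus is at most $2^Q\|K\|^{|S|}$. It remains to
average over the other inputs and to take the infimum over the factorizations.
\hfill$\Box$

\begin{thm}\label{t:low}
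Let $\delta(f,\mu)\le\delta<1$ and $\eps\in(0,\frac12)$. Then
$c(\eps,d,\mu)\ge d\,\ell_\delta(\eps^*)$ for every $d$. In particular,
\begin{equation}\label{low}
  R(\eps,f,\mu)\ge2\eps^*\log\delta^{-1}-h(\eps^*)-\kappa_\delta
\end{equation}
and
\begin{equation}\label{lowdisc}
  R(\eps,f,\mu)\ge2\eps^*\log\frac1{\disc_\mu(f)}-6.
\end{equation}
\end{thm}

{\bf Proof.} The first statement follows from Lemma~\ref{l:xor} and
Theorem~\ref{t:mean}, and then~\eqref{low} follows from~\eqref{ell}.
For~\eqref{lowdisc} put $\delta=8\,\disc_\mu(f)$ and recall~\eqref{groth}. If
$\delta^2\le\frac12$ then~\eqref{low} applies, and the total loss is at most
$3+1+2$. Otherwise the right side of~\eqref{lowdisc} is negative. \hfill$\Box$
\bigskip

Note that only the average of the error probabilities over the $d$ instances
was used.

\subsection{Upper Bound}

Van Dam~\cite{vD} showed how to learn most bits of a string from a
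superposition of queries to its small subsets. We implement these queries by
running an exact protocol forward and backward, as in~\cite{BCW,CDNT}.

\begin{lemma}\label{l:int}
Let $1\le k\le d/2$, and suppose that $k$ instances of $f$ can be computed
exactly at cost $c$. Let $(\alpha_S)$ be a unit vector indexed by the sets
$S\subseteq\{1,\dots,d\}$ with $|S|\le k$. Then there is a protocol for $d$
instances of cost at most $2c+\frac d2\,h(k/d)+1$ such that, for every input,
\[
  \PP(\sigma=v)=2^{-d}\,\Big|\sum_S\alpha_S\,v_S\Big|^2
  \qquad\mbox{for all}\ \ \ v\in\{-1,1\}^d.
\]
\end{lemma}

{\bf Proof.} The parties share the state $\sum_S\alpha_S|S\rangle|S\rangle$ and
the initial state $\varphi$ of the exact protocol. Each party uses its copy of
$S$ as a control. They run the exact protocol on the instances in $S$, followed
by $k-|S|$ copies of a fixed input pair. The sequence of transferred registers
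does not depend on $S$.

Instead of measuring, Bob applies the product of the first $|S|$ observables of
the exact protocol. Since there is no error, the state for a given $S$ is an
eigenvector of this product with eigenvalue $z_S$. Then the parties undo all
steps of the exact protocol in reverse order. This restores $\varphi$. At cost
$2c$ they have produced
\[
  \sum_S\alpha_S\,z_S\,|S\rangle|S\rangle.
\]

There are $M\le2^{d\,h(k/d)}$ sets $S$. Alice identifies them with the residues
modulo $M$ and measures her copy in the Fourier basis. She sends the outcome to
Bob at cost $\log\lceil\sqrt M\,\rceil\le\frac12\log M+1$. Bob removes the
phases introduced by this measurement and is left with
$\sum_S\alpha_Sz_S|S\rangle$.

He stores $S$ in $d$ qubits and measures each of them in the Hadamard basis.
The vector of outcomes is his answer. An answer $v\in\{-1,1\}^d$ has the
amplitude $2^{-d/2}\sum_S\alpha_Sz_Sv_S$. Multiplying the answers by $z_i$
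gives the stated distribution of $\sigma$. \hfill$\Box$

\begin{thm}\label{t:up}
For every $f$ and every $\eps\in(0,\frac12)$,
\[
  R(\eps,f)\le2\eps^*\,R(0,f)+\tfrac12\,h(\eps^*).
\]
\end{thm}

{\bf Proof.} Let $\eps^*<q<q'<\frac12$. Consider first the unit vector
\[
  \alpha_S=q^{|S|/2}\,(1-q)^{(d-|S|)/2},
\]
indexed by all sets $S$. For this vector the formula of Lemma~\ref{l:int}
describes independent signs with
\[
  \PP(\sigma_i=-1)=\tfrac12\big(\sqrt{1-q}-\sqrt q\,\big)^2=q^*<\eps.
\]
Let $k=\lfloor q'd\rfloor$. Restrict $\alpha$ to the sets with $|S|\le k$ and
normalize it. By the law of large numbers, the vector changes by $o(1)$ in norm
as $d\to\infty$. The Hadamard transform is unitary, so the distribution of
$\sigma$ changes by $o(1)$ in total variation. Hence, for large $d$, every
instance has error at most $\eps$ on every input.

We may take $c=k\,R(0,f)+o(k)$ in Lemma~\ref{l:int}. This gives
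$R(\eps,f)\le2q'R(0,f)+\frac12h(q')$. Letting $q'$ tend to $\eps^*$ finishes
the proof. \hfill$\Box$

\subsection{Success Exponent}

The function $E$ of Section~\ref{s3} appears in both bounds on the success
exponent.

\begin{thm}\label{t:exp}
Let $q\in(0,\frac12)$, $\eps\in[0,q^*)$ and $t\ge0$.
\begin{itemize}
\item If $\delta(f,\mu)\le\delta\le q$ and $t\le\ell_\delta(q)$ then
\[
  P(t,\eps,d)\le2^{-d\,E(q,\eps)}\qquad\mbox{for all}\ \ \ d.
\]
In particular, $s(t,\eps,f,\mu)\ge E(q,\eps)$.
\item If $t>2q\,R(0,f)+\frac12h(q)$ then $s(t,\eps,f,\mu)\le E(q,\eps)$.
\end{itemize}
\end{thm}

{\bf Proof.} The first statement is Theorem~\ref{t:tail} combined with
Lemma~\ref{l:xor}.

For the second statement we may assume that $q$ and $\eps$ are rational.
Indeed, $E$ is continuous, the condition on $t$ is open, and $s$ is
non-increasing in $\eps$. Since the limit defining $s$ exists, it is enough to
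consider $d$ for which $k=qd$ and $j=\eps d$ are integers.

Apply Lemma~\ref{l:int} with $\alpha_S=\binom dk^{-1/2}$ for $|S|=k$, and
$\alpha_S=0$ otherwise. For large $d$ the cost is at most $td$, and
\begin{equation}\label{kraw}
  \PP(N=j)=2^{-d}\,\binom dj\,\binom dk^{-1}\,{\cal K}^2,
\end{equation}
where ${\cal K}$ is the coefficient of $u^k$ in $(1+u)^{d-j}(1-u)^j$. This is a
value of a Krawtchouk polynomial. Its exponential order is known, see
e.g.~\cite{KL}, and we recall the short derivation.

By Cauchy's formula on the circle $|u|=b$,
\[
  {\cal K}=\frac1{2\pi}\int_{-\pi}^\pi e^{d\,g(\vartheta)}\,d\vartheta,
\]
where
\[
  g(\vartheta)=(1-\eps)\ln(1+be^{i\vartheta})+\eps\ln(1-be^{i\vartheta})
  -q\ln b-iq\vartheta.
\]
We have $g(0)=G(b)\ln2$. By~\eqref{der}, we have $g'(0)=0$ and
$g''(0)=-\omega$, where
\[
  \omega=\frac{(1-\eps)\,b}{(1+b)^2}-\frac{\eps\,b}{(1-b)^2}
  =\frac{(1-q)(a-b)\,b}{1-b^2}>0.
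\]
The real part of $g$ equals
\[
  \frac{1-\eps}2\,\ln(1+b^2+2b\cos\vartheta)
  +\frac\eps2\,\ln(1+b^2-2b\cos\vartheta)-q\ln b.
\]
As a function of $\cos\vartheta$ it is concave, and its derivative at
$\cos\vartheta=1$ is $\omega>0$. So it attains its maximum only at
$\vartheta=0$. Laplace's method gives
\[
  {\cal K}=(1+o(1))\,(2\pi\omega d)^{-1/2}\,2^{d\,G(b)}.
\]
From~\eqref{kraw}, Stirling's formula and~\eqref{Eform} we conclude that
\[
  \lim_{d\to\infty}\frac1d\,\log\PP(N=j)=-1+h(\eps)-h(q)+2\,G(b)=-E(q,\eps).
\]
Since $\PP(N\le\eps d)\ge\PP(N=j)$, the second statement follows. \hfill$\Box$

\section{Inner Product and Other Functions}\label{s5}

The bounds of Section~\ref{s4} meet whenever $R(0,f)$ is close to
$\log(1/\delta(f,\mu))$. We give three examples. The first is the inner product
\[
  \IP_n(x,y)=(-1)^{x_1y_1+\dots+x_ny_n},\qquad x,y\in\{0,1\}^n.
\]
The second is a random function on the same domain, with independent and
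uniformly distributed values. The third is the index function
\[
  \IND_n(x,y)=x_y,\qquad x\in\{-1,1\}^n,\quad y\in\{1,\dots,n\}.
\]
In all three cases $\mu$ denotes the uniform distribution.

\begin{thm}\label{t:ex}
The first three statements below hold both for $R(\eps,f)$ and for
$R(\eps,f,\mu)$.
\begin{itemize}
\item For all $n\ge1$ and $\eps\in(0,\frac12)$,
\[
  \big|R(\eps,\IP_n)-\eps^*n\big|\le h(\eps^*)+2^{2-n}.
\]
\item With probability tending to one as $n\to\infty$, a random function $f$
satisfies
\[
  \big|R(\eps,f)-\eps^*n\big|\le3\qquad\mbox{for all}\ \ \ \eps\in(0,\tfrac12).
\]
\item For all $n\ge2$ and $\eps\in(0,\frac12)$,
\[
  \big|R(\eps,\IND_n)-\eps^*\log n\big|\le h(\eps^*)+4/n.
\]
\item For all $q\in(0,\frac12)$ and $\eps\in[0,q^*)$,
\[
  \lim_{n\to\infty}s(qn,\eps,\IP_n,\mu)=E(q,\eps).
\]
\end{itemize}
\end{thm}

{\bf Proof.} Let $f$ be any function of $n+n$ bits. Alice can send all her
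inputs by superdense coding, so $R(0,f)\le n/2$. Theorem~\ref{t:up} gives
\[
  R(\eps,f)\le\eps^*n+\tfrac12h(\eps^*).
\]
Constant vectors $\xi$ and $\eta$ in~\eqref{fact} show that
$\delta(f,\mu)\le2^{-n}\|F\|$, where $F$ is the matrix of values of $f$.

For inner product, $F$ is a Hadamard matrix and $\|F\|=2^{n/2}$. We
use~\eqref{low} with $\delta=2^{-n/2}$ and $\kappa_\delta\le2^{2-n}$. This proves
the first statement.

For a random function, $2^{-n/2}\|F\|$ tends to $2$ in probability,
see~\cite{YBK}. So we may take $\delta=3\cdot2^{-n/2}$. The loss in~\eqref{low}
is at most $\log3+1+o(1)$, which is less than $3$ for large $n$. This proves the
second statement.

For the index function, constant $\xi$ and $\eta$ give
$K(x,y)=2^{-n/2}n^{-1/2}x_y$. The columns of $K$ are orthogonal and have norm
$n^{-1/2}$. Hence~\eqref{low} holds with $\delta=n^{-1/2}$ and
$\kappa_\delta\le4/n$. On the other hand, Bob can send his indices and Alice can
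return the requested bits. Thus $R(0,\IND_n)\le\frac12\log n+\frac12$, and
Theorem~\ref{t:up} yields
\[
  R(\eps,\IND_n)\le\eps^*\log n+\eps^*+\tfrac12h(\eps^*).
\]
Since $2\eps^*\le h(\eps^*)$, the third statement follows.

Finally, let $0<q_1<q<q_2<\frac12$ with $\eps<q_2^*$, and let
$\delta=2^{-n/2}$. For large $n$ we have $\delta\le q_2$ and
\[
  q_1n+\tfrac12<qn\le\ell_\delta(q_2).
\]
By Theorem~\ref{t:exp},
\[
  E(q_2,\eps)\le s(qn,\eps,\IP_n,\mu)\le E(q_1,\eps).
\]
We let $q_1$ and $q_2$ tend to $q$ and use the continuity of $E$. \hfill$\Box$
\bigskip

The value $q^*$ in the last statement is a sharp threshold. Indeed, let
$q^*<\eps'<\eps<\frac12$. Then $R(\eps',\IP_n)<qn$ for large $n$. Repeating a
suitable protocol on independent blocks, we see from the law of large numbers
that $P(qn,\eps,d)$ tends to one as $d\to\infty$.

We mention two limiting cases of the bounds for inner product.
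\begin{itemize}
\item Let $n$ be fixed and $\eps\to0$. Then $\ell_\delta(\eps^*)$ tends to
$n/2-\kappa_\delta$. Hence the limit of $R(\eps,\IP_n,\mu)$ lies between
$n/2-2^{2-n}$ and $n/2$, which is the zero error value found in~\cite{LT}.
\item Let $\beta=1-2\eps$ be the advantage over guessing. Then
$2\eps^*=1-\sqrt{1-\beta^2}$. If $\beta\to0$ and $\log\beta^{-1}=o(n)$ then
\[
  R(\eps,\IP_n)=(1+o(1))\,\beta^2\,n/4.
\]
\end{itemize}

\section{Comparison with Single Instances, Classical Protocols and Queries}
\label{s6}

We compare Theorem~\ref{t:ex} with what is known in three neighboring settings.
As before, $\beta=1-2\eps$.

A single instance of $\IP_n$ needs at least $n/2-\log\beta^{-1}$ qubits,
see~\cite{NS}; this is also Lemma~\ref{l:xor} with $d=1$. So a constant error
saves almost nothing for one instance, whereas for many instances it multiplies
the cost by $1-\sqrt{1-\beta^2}$. The earlier information theoretic argument
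of~\cite{CDNT} gives the bound $\beta^2n/2-\frac12$ for one instance. Since
$1-\sqrt{1-\beta^2}<\beta^2$ for $0<\beta<1$, even this weaker bound fails for
the amortized cost when $n$ is large.

For classical protocols, discrepancy bounds information complexity up to a
constant factor~\cite{BWe}. For inner product the value is $(1-o(1))\,n$ bits as
$\eps\to0$ and $n\to\infty$, see~\cite{BGPW}. The dependence on the error is
studied further in~\cite{DFHL,Li}. Solving a fraction $\beta$ of the instances
costs $\beta n$ bits per instance, or $\beta n/2$ qubits with superdense coding.
The protocol of Theorem~\ref{t:up} makes this choice in superposition. Up to
bounded terms, the costs in qubits compare as follows:
\begin{itemize}
\item for $\eps=1/100$, the optimal cost is about $0.40\,n$ instead of $0.49\,n$,
\item for $\eps=1/10$, it is $0.2\,n$ instead of $0.4\,n$,
\item for $\eps=1/3$, it is about $0.029\,n$ instead of $0.167\,n$.
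\end{itemize}
For inner product the optimal rate is reached with three messages, while our
lower bound allows any number of them.

For query algorithms, the factor $1-2\sqrt{\eps(1-\eps)}$ is familiar from the
adversary method~\cite{Amb,BSS}, and a threshold direct product theorem is
proved in~\cite{LR}. A query bound does not transfer to communication by itself,
because a protocol need not treat the values $f(x_i,y_i)$ as a black box. Our
results show that, for the functions of Section~\ref{s5}, other protocols gain
nothing in the leading term. This holds both for the error rate and for the
success exponent.

Two questions remain open. We do not know the bounded term in the formula for
$R(\eps,\IP_n)$. Also, our lower bound uses ordinary discrepancy. For functions
such as disjointness it is weaker than the bounds of~\cite{BGKMT,She}, which use
generalized discrepancy, and the exact dependence on $\eps$ for such functions
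is not settled here.

\end{document}
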